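\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title{Class invariants of Fermat Jacobians and Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cassou-Nogu\`es, Gillibert and Jehanne proved that, for the Jacobian of $y^p=x(1-x)$ over a suitable number field, the class invariants of torsion points become trivial over the maximal order, provided that $p$ satisfies Vandiver's conjecture. We give a short proof, valid for all primes $p\geq 5$, in which the theorems of Greenberg and Kurihara are replaced by the logarithmic derivative of a Gauss sum. We then recover the same authors' non-vanishing theorem for points of infinite order, with explicit points.
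\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Taylor \cite{Taylor} attached a Galois module class to the division of a point of an abelian variety by an endomorphism. He predicted that this class vanishes on torsion points of elliptic curves with complex multiplication, and this was established, for endomorphisms of degree prime to $6$, by Srivastav and Taylor \cite{SrT}. Cassou-Nogu\`es, Gillibert and Jehanne \cite{CGJ} took up the question in higher dimension, for the Jacobian of a quotient of the Fermat curve. They obtained a vanishing theorem for torsion points and a non-vanishing theorem for points of infinite order. The purpose of this note is to prove both by elementary means.

\subsection{Class invariants and Kummer classes}

We begin with the definitions. Let $A$ be an abelian variety over a number field $L$, let $\lambda:A\to A$ be an isogeny, and let $S$ be a finite set of finite places outside which $A$ has good reduction. The kernel of $\lambda$ on the N\'eron model over the ring of $S$-integers $\OO_{L,S}$ is a finite flat group scheme $\mathcal{G}$, with Cartier dual $\mathcal{G}^D$. The fibre of $\lambda$ above a point is a $\mathcal{G}$-torsor. Applying Waterhouse's map \cite{Waterhouse} to this torsor gives the \emph{class-invariant homomorphism}
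$$
\Psi_{L,S}:A(L)\longrightarrow H^1_{\mathrm{fppf}}(\OO_{L,S},\mathcal{G})\longrightarrow \Pic(\mathcal{G}^D).
$$

Suppose that $L$ contains $\mu_p$ for some prime $p$, and that an isomorphism $A[\lambda]\simeq\mu_p$ over $L$ is given. Its dual extends to a morphism $g:\Z/p\Z\to\mathcal{G}^D$, and, following \cite{CGJ}, we put
$$
\Phi_{L,S}=g^*\circ\Psi_{L,S}:A(L)\longrightarrow \Cl(\OO_{L,S})^p.
$$
This amounts to extending scalars to the maximal order. We omit $S$ when it is empty.

The same isomorphism turns the coboundary of $\lambda$ into a homomorphism
$$
\alpha:A(L)\longrightarrow H^1(L,\mu_p)=L^\times/L^{\times p},
$$
such that $L(\lambda^{-1}P)=L(a^{1/p})$ for any representative $a$ of $\alpha(P)$. By functoriality, $\Phi_{L,S}(P)$ is the Waterhouse class of a $\mu_p$-torsor over $\OO_{L,S}$ with generic fibre $Z^p=a$. The algebra of such a torsor is $\bigoplus_{j=0}^{p-1}\mathfrak{a}^{-j}Z^j$, where $\mathfrak{a}^p=(a)$, and its Waterhouse class lists the classes of the summands. Thus, up to the numbering of the factors,
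\begin{equation}
\label{formula}
a\,\OO_{L,S}=\mathfrak{a}^p,\qquad \Phi_{L,S}(P)=\big(1,[\mathfrak{a}],\dots,[\mathfrak{a}]^{p-1}\big).
\end{equation}
In particular, $\Phi_{L,S}(P)=0$ exactly when $\alpha(P)$ is represented by a unit of $\OO_{L,S}$. This is \emph{Kummer's criterion}, attributed in \cite{CGJ} to Bouklou.

\subsection{Statement of the results}

From now on $p\geq 5$ is a prime, $\zeta$ is a primitive $p$-th root of unity, $K=\Q(\zeta)$ and $\lambda=1-\zeta$. We write $U$ for the group of cyclotomic units, generated by $\zeta$ and the $(1-\zeta^j)/(1-\zeta)$ with $0<j<p$. Let $C$ be the smooth projective model of
$$
y^p=x(1-x),
$$
and let $A$ be its Jacobian. It has dimension $(p-1)/2$ and good reduction outside $p$, and the automorphism $(x,y)\mapsto(x,\zeta y)$ induces an action of $\Z[\zeta]$ on it. This automorphism fixes $P_0=(0,0)$, $P_1=(1,0)$ and the point at infinity $P_\infty$. The group $A[\lambda]$ has order $p$ and is generated by $[P_0-P_\infty]$. We identify it with $\mu_p$ over $K$.

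As in \cite{CGJ}, put $F=K$ if $2^{p-1}\equiv1\pmod{p^2}$, and $F=K(2^{1/p})$ if not. One point in the definition of $\Phi_F$ needs care. It is stated in \cite{CGJ} that $A$ has everywhere good reduction over $F$, but one must also adjoin $\sqrt{\lambda}$ (Lemma~\ref{reduction}). This does no harm. An ideal of $F$ which becomes a $p$-th power in a quadratic extension is already a $p$-th power. Hence \eqref{formula} makes sense for $L=F$ and $S=\emptyset$, and we use it to define $\Phi_F$. The kernel of $\Phi_F$ is then given by Kummer's criterion, just as in \cite{CGJ}.

\begin{thm}
\label{torsion}
Let $L$ be a number field which contains $K$ but not $\mu_{p^2}$. For every $P\in A(L)_{\tors}$, the class $\alpha(P)$ is represented by an element of $U$. In particular, for every prime $p\geq5$,
$$
A(F)_{\tors}\subseteq\ker(\Phi_F),
$$
and the same holds with $F(\sqrt{\lambda})$ in place of $F$.
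\end{thm}

\begin{rmq}
\begin{enumerate}
\item The displayed inclusion is \cite[Theorem~1.2]{CGJ}, where $p$ is assumed not to divide the class number of $\Q(\zeta+\zeta^{-1})$. That assumption enters only in a final counting argument, which Kummer theory makes unnecessary. The weight of the proof in \cite{CGJ} lies in two quoted results. One is Greenberg's description of $K(A[p])$ \cite[Theorem~4]{Greenberg}. The other is the equality $A(K)[p^\infty]=A[\lambda^3]$ (see \cite{Tzermias}), which combines Greenberg's work with a theorem that Kurihara \cite{Kurihara} deduced from the study of $K_4(\Z)$.
\item We use neither result, and we never determine the torsion subgroup. The Weil pairing shows that its $p$-primary part is killed by $p$, so it is enough to control $A[p\lambda]$. One congruence for Jacobi sums, Lemma~\ref{congruence}, does this.
\item The link between logarithmic derivatives of Gauss sums and indices of cyclotomic units goes back to Kummer \cite{Kummer}. For later congruences of this kind see \cite{Iwasawa,Uehara,Arul}, and for their use on Fermat Jacobians over finite fields see \cite[\S5]{AN}. Proposition~\ref{division} is a variant, at level $p\lambda$, of the inclusion in Greenberg's theorem; compare also \cite{Anderson}. We claim no novelty for the phenomenon. What we offer is a brief derivation of it, at a level which makes the other deep input superfluous.
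\end{enumerate}
\end{rmq}

The second result is an explicit form of \cite[Theorem~1.4]{CGJ}.

\begin{thm}
\label{infinite}
Let $t>p$ be an integer such that $1-4t$ is not a square modulo $p$. Put
$$
\xi=\frac{1+\sqrt{1-4t^p}}{2},\qquad L=K(\xi),\qquad P=[(\xi,t)-P_1]\in A(L),
$$
and let $S$ consist of the places of $L$ above $p$. Then $L/K$ is quadratic, $P$ has infinite order, and $\Psi_{L,S}(P)\neq0$. Infinitely many fields $L$ arise in this way.
\end{thm}

The proof in \cite{CGJ}, which also covers other hyperelliptic curves, uses a specialisation theorem of Gillibert and Levin \cite{GL} and Raynaud's theorem on the Manin--Mumford conjecture. Here a congruence modulo $t^2$ replaces the first, and Theorem~\ref{torsion} replaces the second. The ideal classes involved were studied by Gross and Rohrlich \cite{GR}, and the argument for their non-triviality is of a classical kind; see for instance \cite{Louboutin}.

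%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Torsion points and cyclotomic units}

\subsection{A congruence for Jacobi sums}

Let $\mathfrak{q}\nmid p$ be a prime of $K$, with residue field $k$ of order $q$, and let $f=(q-1)/p$. Define a homomorphism $\ind:k^\times\to\F_p$ by $x^f=\zeta^{\ind x}$. Each of its fibres has $f$ elements, and $\ind(-1)=0$. For $j\in\F_p$, let $N_j$ be the number of $x\in k\setminus\{0,1\}$ with $\ind(x(1-x))=j$, and put
$$
J(X)=-\sum_{j\in\F_p}N_jX^j\ \in\ \Z[X]/(X^p-1).
$$
Then $J(\zeta)$ is a Jacobi sum, and $J(1)=2-q$.

\begin{lem}
\label{congruence}
If every element of $U$ is a $p$-th power in $k$, then $J(\zeta)\equiv1\pmod{p\lambda}$.
\end{lem}

\begin{proof}
The hypothesis says that $p\mid f$ and that $\ind(1-\zeta^j)$ is the same for all $j\neq0$. We compute in the ring $\overline{\F}_p[X]/(X^p-1)$, which carries the derivation $\partial$ given by $\partial X^j=jX^j$. In this ring $q=1$, and $\sum_{x\in k^\times}X^{n\ind x}=0$ for all $n$, because $p\mid f$.

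Choose a non-trivial additive character $\psi:k\to\overline{\F}_p^{\,\times}$, so that $\sum_{x\neq0}\psi(x)=-1$, and form the Gauss sum
$$
\tau(X)=\sum_{x\in k^\times}\psi(x)X^{\ind x}.
$$
It satisfies the two usual identities
\begin{align}
\tau(X)\tau(X^{-1})&=\sum_{u\neq0}X^{-\ind u}\sum_{x\neq0}\psi((1-u)x)
=q-\sum_{u\neq0}X^{-\ind u}=1,\label{inverse}\\
\tau(X)^2&=\sum_{x\neq0}X^{2\ind x}+\sum_{s\neq0}\psi(s)\sum_{v\neq0,1}X^{\ind(s^2v(1-v))}
=-\tau(X^2)J(X).\label{square}
\end{align}
In \eqref{inverse} the pair of summation variables is written $(x,-ux)$. In \eqref{square} it is written $(x,-x)$ or $(sv,s(1-v))$.

By \eqref{inverse}, $\tau$ is invertible and its logarithmic derivative is $H=\tau(X^{-1})\,\partial\tau$. The substitution used in \eqref{inverse} gives
$$
H(X)=\sum_{u\neq0}X^{-\ind u}\sum_{x\neq0}\ind(x)\,\psi((1-u)x).
$$
For $u\neq1$, putting $z=(1-u)x$ shows that the inner sum is $c+\ind(1-u)$, where $c=\sum_{z\neq0}\ind(z)\psi(z)$. The elements $u$ of index $j$ are the $f$ roots of $Y^f-\zeta^j$, so the product of the corresponding $1-u$ is $1-\zeta^j$. Hence, for $j\neq0$, the coefficient of $X^{-j}$ in $H$ is
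$$
fc+\ind(1-\zeta^j)=\ind(1-\zeta^j).
$$
These coefficients are all equal, and therefore $H(X^2)=H(X)$. Taking logarithmic derivatives in \eqref{square}, we find
$$
\partial J/J=2H(X)-2H(X^2)=0.
$$
Thus $p\mid N_j$ for all $j\neq0$. It follows that $J(\zeta)\equiv J(1)\pmod{p\lambda}$ in $\Z[\zeta]$. Finally, $J(1)=1-pf\equiv1\pmod{p^2}$.
\end{proof}

\subsection{The field of $p\lambda$-division points}

The Tate module $T_pA$ is torsion-free of rank $p-1$ over $\Z_p$, so it is free of rank one over the discrete valuation ring $\Z_p[\zeta]$. Hence $\Gal(\overline{\Q}/K)$ acts on it, and on $A[p^\infty]$, through a character $\chi$ with values in $\Z_p[\zeta]^\times$. This character is unramified outside $p$.

\begin{prop}
\label{division}
We have $K(A[p\lambda])\subseteq K(U^{1/p})$.
\end{prop}

\begin{proof}
Let $\sigma$ be a Frobenius element at a prime $\mathfrak{q}\nmid p$. We first recall why $\chi(\sigma)=J(\zeta)$, a classical fact \cite{Weil}. On the reduction of $C$, the map $(x,y)\mapsto(x^q,\zeta^{-j}y^q)$ has $3+pN_j$ fixed points, all simple: they are $P_0$, $P_1$, $P_\infty$ and the $p$ points above each $x$ counted by $N_j$. By the trace formula for curves \cite[\S11]{Milne}, this number is $q+1$ minus the trace of the map on $T_pA$. Writing $\Tr$ for the trace from $\Q_p(\zeta)$ to $\Q_p$, we get
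$$
\Tr(\zeta^{-j}\chi(\sigma))=q-2-pN_j=\Tr(\zeta^{-j}J(\zeta))
$$
for all $j$, whence $\chi(\sigma)=J(\zeta)$.

If $\mathfrak{q}$ splits completely in $K(U^{1/p})$, Lemma~\ref{congruence} now gives $\chi(\sigma)\equiv1\pmod{p\lambda}$, so $\mathfrak{q}$ splits completely in $K(A[p\lambda])$. The inclusion follows by Chebotarev's theorem.
\end{proof}

\subsection{Reduction of $A$ above $p$}

The next lemma serves only to justify the definition of $\Phi_F$. For the stable reduction of Fermat quotients in general, see \cite{CM}.

\begin{lem}
\label{reduction}
The variety $A$ has everywhere good reduction over $F(\sqrt{\lambda})$. Over $F$, it has bad reduction at the places above $p$.
\end{lem}

\begin{proof}
Let $w\mid p$ be a place of $F$. Then $4=\theta^p$ for some $\theta\in F_w$; when $F=K$, this is because $2^{p-1}$ lies in $1+p^2\Z_p=(1+p\Z_p)^p$. In the equation $(2x-1)^2=1-4y^p$ of $C$, put $\theta y=1-\lambda s$ and $2x-1=\lambda^{(p-1)/2}z$. It becomes
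$$
z^2=\lambda\prod_{j=0}^{p-1}\Big(s-\frac{1-\zeta^j}{1-\zeta}\Big).
$$
The product reduces to the separable polynomial $s^p-s$. So, over $F_w$, the variety $A$ is the quadratic twist by $\lambda$ of an abelian variety with good reduction. This proves the first assertion. As $w(\lambda)$ is $1$ or $p$, the twist is ramified. Inertia therefore acts non-trivially on $T_\ell A$ for $\ell\neq p$, which proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{torsion}}

Since $L^\times/L^{\times p}$ is killed by $p$, we may assume that the order of $P$ is a power of $p$. We claim that $pP=0$. If not, the annihilator of $P$ in $\Z_p[\zeta]$ is contained in $(p\lambda)$, so $\chi\equiv1\pmod{p\lambda}$ on $\Gal(\overline{\Q}/L)$. The Weil pairing on $T_pA$ is invariant under $\zeta$, and hence $\chi\overline{\chi}$ is the cyclotomic character, where the bar denotes $\zeta\mapsto\zeta^{-1}$. This character takes values in $\Z_p$ and is congruent to $1$ modulo $p\lambda$ on $\Gal(\overline{\Q}/L)$, so it is congruent to $1$ modulo $p^2$ there. Then $\mu_{p^2}\subseteq L$, contrary to our assumption.

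Consequently $\lambda^{-1}P\subseteq A[p\lambda]$. If $a$ represents $\alpha(P)$, Proposition~\ref{division} gives
$$
L(a^{1/p})=L(\lambda^{-1}P)\subseteq L(U^{1/p}).
$$
By Kummer theory $a\in U\cdot L^{\times p}$, which is the first assertion.

Both $F$ and $F(\sqrt{\lambda})$ lie in $K(2^{1/p},\sqrt{\lambda})$. The only subfield of the latter of degree $p$ over $K$ is $K(2^{1/p})$, which is ramified above $2$ and so differs from $K(\mu_{p^2})$. The first assertion therefore applies to both fields, and Kummer's criterion completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Points of infinite order and non-principal ideals}

\subsection{Kummer classes of points on the curve}

The following formula is standard in the theory of descent (see \cite{Schaefer}). We include a proof for completeness.

\begin{lem}
\label{descent}
There is an integer $m$ prime to $p$ such that $\alpha([R-P_1])$ is the class of $x(R)^m$, for every number field $L\supseteq K$ and every $R\in C(L)\setminus\{P_0,P_\infty\}$.
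\end{lem}

\begin{proof}
Pull back the $\mu_p$-torsor $\lambda:A\to A$ along the embedding $R\mapsto[R-P_1]$. A connected \'etale cover of a Jacobian stays connected on the curve \cite[Prop.~9.1]{Milne}, so the resulting torsor has a non-zero class in $H^1(C_{\overline{\Q}},\mu_p)=A[p]$. Now $\zeta$ commutes with the embedding, with $\lambda$, and with translations by $A[\lambda]$. Hence this class is fixed by $\zeta$, and is a non-zero multiple of $[P_0-P_\infty]$. As $\divisor(x)=p(P_0-P_\infty)$, the torsor is given away from $P_0$ and $P_\infty$ by $Z^p=cx^m$, with $c\in K^\times$ and $p\nmid m$. Its fibre at $P_1$ is trivial, so $c$ is a $p$-th power. Its fibre at $R$ has class $\alpha([R-P_1])$.
\end{proof}

\subsection{Proof of Theorem~\ref{infinite}}

The field $E=\Q(\xi)$ is imaginary quadratic, and $p$ is inert in it because $1-4t^p\equiv1-4t\pmod p$. Hence $E\not\subseteq K$, so that $[L:K]=2$ and $[L:E]=p-1$. From
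$$
\xi+\overline{\xi}=1,\qquad \xi\overline{\xi}=t^p
$$
we see that $(\xi,t)$ lies on $C$ and that $\xi\OO_E=\mathfrak{a}^p$ for some ideal $\mathfrak{a}$.

Suppose that $\Phi_{L,S}(P)=0$. By Lemma~\ref{descent} and \eqref{formula}, $\mathfrak{a}$ becomes principal in $\OO_L[1/p]$. Taking norms, $\mathfrak{a}^{p-1}$ becomes principal in $\OO_E[1/p]$. It is then principal in $\OO_E$, because $p\OO_E$ is prime. As $\mathfrak{a}^p$ is principal too, so is $\mathfrak{a}$. All units of $E$ are $p$-th powers, since $p\geq5$, and we may write $\xi=\beta^p$ with $\beta\in\OO_E$.

We have $\beta\overline{\beta}=t$. The integer $s=\beta+\overline{\beta}$ divides $\beta^p+\overline{\beta}^{\,p}=1$, so $s=\pm1$. The binomial theorem gives
$$
s^p\equiv1+pt\big(\beta^{p-2}+\overline{\beta}^{\,p-2}\big)\equiv1+pt\,s^{p-2}\pmod{t^2}.
$$
Reducing modulo $t$ yields $s=1$, and then $t\mid p$. This contradicts $t>p$.

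Therefore $\Phi_{L,S}(P)\neq0$, and a fortiori $\Psi_{L,S}(P)\neq0$. In particular $\alpha(P)$ is not represented by a unit. A quadratic extension of $K$ cannot contain $\mu_{p^2}$, so $P$ has infinite order by Theorem~\ref{torsion}.

Lastly, given finitely many quadratic fields, choose for each of them an inert prime not dividing $2p$. By the Chinese remainder theorem, some $t$ as in the statement is divisible by all these primes. They then split in $\Q(\sqrt{1-4t^p})$, which is thus none of the given fields. So there are infinitely many fields $E$, and hence infinitely many fields $L$. \qed

\begin{rmq}
The sum of $P$ and its conjugate over $K$ is the torsion point $2[P_\infty-P_1]$. So $\Gal(\overline{\Q}/K)$ acts on the image of $P$ in $A(\overline{\Q})\otimes\Q$ through the quadratic character of $L/K$. It follows that points attached to distinct fields $L$ are linearly independent.
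\end{rmq}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{Kum52}

\bibitem[And87]{Anderson}
G.~W. Anderson, \emph{Torsion points on Fermat Jacobians, roots of circular units and relative singular homology}, Duke Math. J. \textbf{54} (1987), 501--561.

\bibitem[AN08]{AN}
B.~Angl\`es and F.~A.~E. Nuccio, \emph{On Jacobi sums in $\Q(\zeta_p)$}, arXiv:0802.1645.

\bibitem[Aru19]{Arul}
V.~Arul, \emph{On the $\ell$-adic valuation of certain Jacobi sums}, arXiv:1910.14249.

\bibitem[CGJ14]{CGJ}
Ph.~Cassou-Nogu\`es, J.~Gillibert and A.~Jehanne, \emph{Galois module structure and Jacobians of Fermat curves}, arXiv:1404.4248. All references are to the version of April 16, 2014.

\bibitem[CM88]{CM}
R.~Coleman and W.~McCallum, \emph{Stable reduction of Fermat curves and Jacobi sum Hecke characters}, J. Reine Angew. Math. \textbf{385} (1988), 41--101.

\bibitem[GL12]{GL}
J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

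\bibitem[Gre81]{Greenberg}
R.~Greenberg, \emph{On the Jacobian variety of some algebraic curves}, Compositio Math. \textbf{42} (1980/81), 345--359.

\bibitem[GR78]{GR}
B.~H. Gross and D.~E. Rohrlich, \emph{Some results on the Mordell--Weil group of the Jacobian of the Fermat curve}, Invent. Math. \textbf{44} (1978), 201--224.

\bibitem[Iwa75]{Iwasawa}
K.~Iwasawa, \emph{A note on Jacobi sums}, Symposia Mathematica XV, Academic Press, 1975, 447--459.

\bibitem[Kum52]{Kummer}
E.~E. Kummer, \emph{\"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen}, J. Reine Angew. Math. \textbf{44} (1852), 93--146.

\bibitem[Kur92]{Kurihara}
M.~Kurihara, \emph{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\Z$}, Compositio Math. \textbf{81} (1992), 223--236.

\bibitem[Lou09]{Louboutin}
S.~Louboutin, \emph{On the divisibility of the class number of imaginary quadratic number fields}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4025--4028.

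\bibitem[Mil86]{Milne}
J.~S. Milne, \emph{Jacobian varieties}, in Arithmetic Geometry (G.~Cornell and J.~H. Silverman, eds.), Springer, 1986, 167--212.

\bibitem[Sch98]{Schaefer}
E.~F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998), 447--471.

\bibitem[ST90]{SrT}
A.~Srivastav and M.~J. Taylor, \emph{Elliptic curves with complex multiplication and Galois module structure}, Invent. Math. \textbf{99} (1990), 165--184.

\bibitem[Tay88]{Taylor}
M.~J. Taylor, \emph{Mordell--Weil groups and the Galois module structure of rings of integers}, Illinois J. Math. \textbf{32} (1988), 428--452.

\bibitem[Tze00]{Tzermias}
P.~Tzermias, \emph{Explicit rational functions on Fermat curves and a theorem of Greenberg}, Compositio Math. \textbf{122} (2000), 337--345.

\bibitem[Ueh87]{Uehara}
T.~Uehara, \emph{On a congruence relation between Jacobi sums and cyclotomic units}, J. Reine Angew. Math. \textbf{382} (1987), 199--214.

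\bibitem[Wat71]{Waterhouse}
W.~C. Waterhouse, \emph{Principal homogeneous spaces and group scheme extensions}, Trans. Amer. Math. Soc. \textbf{153} (1971), 181--189.

\bibitem[Wei52]{Weil}
A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\end{thebibliography}

\end{document}
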